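\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\T}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{A short proof of compactness and $\Gamma$-convergence\\
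for thin geodesic tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

If the rest lengths of an elastic body are given by a metric which cannot be
realized in the ambient space, then every configuration stores energy. For a
slender body one asks how this energy behaves as the thickness $h$ tends to
zero. Mora and M\"uller~\cite{MM} found the $\Gamma$-limit at order $h^4$ for
Euclidean rods. For curved bodies in Euclidean space, Kupferman and
Solomon~\cite{KS} treated the order $h^2$, and Maor and Shachar~\cite{MS}
related the order $h^4$ to the curvature of the body. Kr\"omer and M\"uller
allowed the ambient space to be curved too, first for small
balls~\cite{KMballs} and then for tubes around a geodesic~\cite{KM}.

This note gives a shorter proof of the main theorem of the last paper,
\cite[Theorem~19]{KM}, in the same generality and with the same notion of
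convergence.

The setting is as follows. Both $(\M,g)$ and $(\tM,\tilde g)$ are smooth,
complete, oriented Riemannian manifolds of dimension $n\ge2$, and $\Omega_h^*$
is the tube of radius $h$ around an injective unit speed geodesic
$\gamma:[-L,L]\to\M$. A map $u:\Omega_h^*\to\tM$ has the energy
\begin{equation}\label{eq:energy}
 E_h(u)=\fint_{\Omega_h^*}\dist^2\big(du,SO(g,\tilde g)\big)\,d\vol_g ,
\end{equation}
the mean square Hilbert--Schmidt distance of $du$ from the orientation
preserving isometries between the tangent spaces. The theorem, restated as
Theorem~\ref{thm:main}, has two parts. If $\tM$ is compact, maps with energy
$O(h^4)$ can be changed on a small set so that they stay within $O(h)$ of a
geodesic of $\tM$, and their rescaled displacements have convergent
subsequences. Moreover, $h^{-4}E_h$ $\Gamma$-converges to the functional
of~\cite{MM} with a prestrain determined by the two curvature tensors.

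The main difficulty is to find the geodesic in $\tM$. In~\cite{KM} the tube is
cut into cells of size $h$, and the Riemannian centers of mass of their images
are joined by a broken geodesic. Its corners are estimated by means of the
rigidity theorem of Friesecke, James and M\"uller~\cite{FJM} and a comparison
of exponential maps at different base points. An ODE argument then gives a
nearby geodesic. In Fermi coordinates around it one applies the compactness
theorem of~\cite{MM}, which rests on a second use of rigidity. Finally, the
Euclidean motion produced by that theorem has to be removed.

We choose the geodesic from the central cell alone and then work in its Fermi
coordinates only. Suppose that the image of some cell lies at distance
$\delta$ from the axis. Replacing the target metric there by the Euclidean one
costs an error of order $\delta^2$. This leads to a nonlinear differential
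inequality, which gives no control on long intervals. However, on the image of
the cell the metric differs from a \emph{constant} one only by
$O(h(\delta+h))$, and rigidity holds equally well for constant metrics. For
the mollified displacement $m$ and the mollified gradient $F$ we obtain in this
way the \emph{linear} inequalities
\[
 |\dot m|\le|F-\Id|,\qquad |\dot F|\le C\big(|m|+\eta/h+h\big),
\]
where $\eta^2$ is the mean energy of the cell. One application of Gronwall's
lemma now yields both the distance bound and the field of rotations on which
rod theory is built (Proposition~\ref{prop:rigidity}). Centers of mass, broken
geodesics and the compactness theorem of~\cite{MM} are not needed.

There are two smaller savings. The lower and the upper bound come from a single
identity for the strain (Lemma~\ref{lem:strain}). Also, Lipschitz truncation is
uniform in $h$ simply because cylinders are convex, so no extension by
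reflection is required (Appendix~\ref{app:lip}). Apart from textbook facts, the
only result we use without proof is the rigidity theorem on one fixed cylinder.

Several ingredients have been used before. Lewicka and
Pakzad~\cite[Theorem~2.3]{LP} freeze the metric of the domain before applying
rigidity, and Conti, Dolzmann and M\"uller~\cite[Section~3]{CDM} use rigidity
with almost constant metrics for maps between manifolds. Mollifying the
gradient at scale $h$ is standard, see~\cite{FJM06,LP}. The extraction of the
limits from the rotation field and the ansatz for the recovery sequence
follow~\cite{MM}. The reduction to Lipschitz maps and the normalization by a
shift along the geodesic are taken from~\cite{KMballs,KM}, and~\cite{KM} also
uses Gronwall's lemma, for the broken geodesic. What is added here is the
observation that freezing the target metric closes the estimate in a single
Fermi chart. The separate results of~\cite{KM} on the uniqueness of the limit
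and on the explicit minimization of the limit functional are neither used nor
reproved.

\section{Preliminaries}

We write $x=(x_1,x')\in\R\times\R^{n-1}$. A prime always denotes the last $n-1$
components of a vector, and a dot denotes the derivative of a function of one
variable. We use $B_\rho$ for balls about the origin in $\R^{n-1}$ and
$B^n_\rho(x)$ for balls in $\R^n$. The distance in $\tM$ is $d$. Constants $C$
do not depend on $h$, which is always assumed to be small.

\subsection{Fermi coordinates along a framed geodesic}

This subsection applies to both manifolds. A \emph{framed geodesic}
$\xi=(\gamma,\underline\nu)$ consists of a unit speed geodesic $\gamma$,
defined on $\R$, and parallel fields $\underline\nu=(\nu_2,\dots,\nu_n)$ which
complete $\nu_1\coloneqq\dot\gamma$ to a positively oriented orthonormal frame.
Evaluation at time $0$ identifies the set of framed geodesics with the bundle
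of such frames. The Fermi map
\[
 \psi_\xi(x)=\exp_{\gamma(x_1)}\Big(\sum_{j=2}^n x_j\nu_j(x_1)\Big),
 \qquad x\in\R^n,
\]
is smooth in $(\xi,x)$. Let $g_\xi(x)$ be the matrix of the metric pulled back
by $\psi_\xi$. With $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$X=\sum_{j\ge2}x_j\nu_j(x_1)$, define symmetric matrices by
$\kappa_{ij}(x)=g(\mathcal R(\nu_i,X)X,\nu_j)$ and
\begin{equation}\label{eq:T}
 (\T_\xi)_{11}=-\tfrac12\kappa_{11},\qquad
 (\T_\xi)_{1j}=(\T_\xi)_{j1}=-\tfrac13\kappa_{1j},\qquad
 (\T_\xi)_{ij}=-\tfrac16\kappa_{ij}\qquad(i,j\ge2).
\end{equation}
Thus $\T_\xi(x)$ is smooth in $(\xi,x)$ and quadratic in $x'$. The following
expansion is classical~\cite{ManasseMisner}. A proof is given in
Appendix~\ref{app:fermi}.

\begin{lemma}\label{lem:fermi}
Let $\mathcal K$ be a compact set of framed geodesics. Then
$g_\xi(x)=\Id+2\T_\xi(x)+O(|x'|^3)$, uniformly for $\xi\in\mathcal K$,
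$|x_1|\le L+1$ and $|x'|\le1$.
\end{lemma}

By this lemma, the inverse function theorem and compactness, we can fix
$r\in(0,\frac13)$ such that for all $\xi\in\mathcal K$
\begin{equation}\label{eq:r}
\begin{gathered}
 \tfrac14\Id\le g_\xi\le4\Id\quad\text{on }[-L-1,L+1]\times B_{3r},\\
 \psi_\xi\text{ is injective on }B^n_{3r}(te_1)\quad\text{for }|t|\le L.
\end{gathered}
\end{equation}
On this cylinder the matrix $S_\xi\coloneqq g_\xi^{1/2}$ is smooth, and
uniformly in $\xi\in\mathcal K$
\begin{equation}\label{eq:S}
 |S_\xi(x)-\Id-\T_\xi(x)|\le C|x'|^3,\qquad |DS_\xi(x)|\le C|x'|.
\end{equation}
The second bound holds because, by the first, $DS_\xi$ vanishes on the axis.

\subsection{Lifting maps which stay near a geodesic}

Let $\mathcal G$ be the space of framed geodesics
$\xi=(\tilde\gamma,\underline{\tilde\nu})$ of $\tM$. Let
$\mathcal K\subset\mathcal G$ be compact and let $r$ be as in~\eqref{eq:r}. If
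$\tM$ is compact we take $\mathcal K=\mathcal G$. The curve $\tilde\gamma$ is
allowed to intersect itself.

\begin{lemma}\label{lem:lift}
Let $\xi\in\mathcal K$, let $U\subset(-L,L)\times\R^{n-1}$ be open and convex,
and let $u:U\to\tM$ be Lipschitz with
$\delta(x)\coloneqq d(u(x),\tilde\gamma(x_1))<r$ on $U$. There is exactly one
map $v:U\to\R^n$, called the \emph{lift} of $u$, such that $\psi_\xi\circ v=u$
and $|v(x)-x_1e_1|<2r$. It satisfies
\[
 \tfrac12\delta(x)\le|v(x)-x_1e_1|\le2\delta(x),\qquad \Lip v\le2\Lip u .
\]
\end{lemma}

\begin{proof}
On $B^n_{3r}(x_1e_1)$ the map $\psi_\xi$ is a diffeomorphism which changes
lengths by a factor of at most $2$. Hence a shortest curve from
$\tilde\gamma(x_1)$ to $u(x)$ cannot leave $\psi_\xi(B^n_{2r}(x_1e_1))$. This
gives existence, uniqueness and the first estimate. For $z\in U$ with $|z-x|<r$
we have $v(z)\in B^n_{3r}(x_1e_1)$. So near $x$ the map $v$ is $u$ followed by
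one fixed local inverse of $\psi_\xi$. The Lipschitz bound therefore holds
locally, and by convexity on $U$.
\end{proof}

\subsection{Setup}

Fix a framed geodesic $\sigma=(\gamma,\underline\nu)$ in $\M$ with $\gamma$
injective on $[-L,L]$. Put $\Omega_h=(-L,L)\times B_h$ and $\Omega=\Omega_1$.
For small $h$ the map $\psi_\sigma$ is a uniformly bilipschitz diffeomorphism
from $\Omega_h$ onto $\Omega_h^*$, and we use it to identify these sets. Then
$d\vol_g=(1+O(h^2))\,dx$. Sobolev maps into $\tM$ are defined as usual through
an isometric embedding of $\tM$ in a Euclidean space. If $v$ is the lift of $u$
with respect to $\xi$, then passing to orthonormal bases gives
\begin{equation}\label{eq:density}
 \dist\big(du,SO(g,\tilde g)\big)
 =\dist\big(S_\xi(v)\,Dv\,S_\sigma^{-1},SO(n)\big).
\end{equation}

We next introduce the rod variables. Write $\langle\,\cdot\,\rangle$ for the
mean over $x'\in B_1$, so that $\langle x'\otimes x'\rangle=\Id/(n+1)$, and set
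\begin{align*}
 \mathcal B&=\big\{\beta\in L^2\big((-L,L);W^{1,2}(B_1;\R^n)\big):
   \ \langle\beta\rangle=0,\ \skw\langle\beta'\otimes x'\rangle=0\big\},\\
 \mathcal X&=W^{1,2}(-L,L)\times W^{2,2}\big((-L,L);\R^{n-1}\big)\times
   W^{1,2}\big((-L,L);\R^{(n-1)\times(n-1)}_{\rm skew}\big)\times\mathcal B .
\end{align*}
Given $h$, every Lipschitz map $v:\Omega\to\R^n$ has a unique representation
\begin{equation}\label{eq:decomp}
 v(x)=\binom{x_1+h^2w}{hx'+hy}+h^2A\binom{0}{x'}+h^3\beta(x),\qquad
 A=\begin{pmatrix}0&-\dot y^T\\ \dot y&Z\end{pmatrix},
\end{equation}
in which $w,y,Z$ depend only on $x_1$, $Z$ is skew-symmetric and
$\beta\in\mathcal B$. Indeed, the two constraints on $\beta$ are equivalent
to\footnote{In~\cite[Theorem~11]{KM} these moments are printed with different
normalizing factors. Ours are the ones dictated by~\eqref{eq:decomp}, which is
the expansion used in~\cite{KM}, and by the condition $\beta\in\mathcal B$.}
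\begin{equation}\label{eq:moments}
 w=\frac{\langle v_1\rangle-x_1}{h^2},\qquad y=\frac{\langle v'\rangle}{h},
 \qquad Z=\frac{n+1}{h^2}\skw\langle v'\otimes x'\rangle .
\end{equation}
We call $(w,y,Z,\beta)$ the \emph{components} of $v$. Differentiating
\eqref{eq:decomp} in the sense of distributions, we find for the rescaled
gradient $d_hv=(\partial_1v\,|\,h^{-1}\partial_2v\,|\cdots|\,h^{-1}\partial_nv)$
that
\begin{equation}\label{eq:N}
 d_hv=\Id+hA+h^2N,\qquad
 N=\Big(\dot w\,e_1+\dot A\tbinom{0}{x'}+h\,\partial_1\beta\ \Big|\
   \partial_2\beta\ \Big|\cdots\Big|\ \partial_n\beta\Big).
\end{equation}

We shall apply the following theorem to translates of $(-h,h)\times B_h$.

\begin{theorem}[{\cite[Theorem~3.1]{FJM}}]\label{thm:FJM}
Let $U\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain. For every
$v\in W^{1,2}(U;\R^n)$ there is $R\in SO(n)$ with
$\|Dv-R\|_{L^2(U)}\le C(U)\|\dist(Dv,SO(n))\|_{L^2(U)}$. The constant does not
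change if $U$ is translated or dilated.
\end{theorem}

\section{Main theorem}

Let $h_k\to0$. The next two definitions are those of
\cite[Definitions~13 and~17]{KM}, written out in our notation.

\begin{definition}\label{def:conv}
A sequence $u_k\in W^{1,2}(\Omega_{h_k};\tM)$ \emph{converges} to
$(\xi,w,y,Z,\beta)\in\mathcal G\times\mathcal X$ if, for large $k$, there are
maps $\tilde v_k:\Omega_{h_k}\to\tM$ and framed geodesics
$\xi_k=(\tilde\gamma_k,\underline{\tilde\nu}_k)$ with the following properties,
where $C$ is independent of $k$.
\begin{enumerate}[(a)]
\item $\Lip\tilde v_k\le C$ and
 $|\{\tilde v_k\ne u_k\}|\le Ch_k^4|\Omega_{h_k}|$.
\item $\xi_k\to\xi$, and $d(\tilde v_k(x),\tilde\gamma_k(x_1))\le Ch_k$ on
 $\Omega_{h_k}$.
\item Let $\overline v_k$ be the lift of $\tilde v_k$ with respect to $\xi_k$,
 and let $v_k(x)=\overline v_k(x_1,h_kx')$ for $x\in\Omega$. There are
 $Q_k:(-L,L)\to SO(n)$ and uniformly bounded
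 $\tilde Q_k:(-L,L)\to\R^{n\times n}$ with
 \[
  \|d_{h_k}v_k-Q_k\|_{L^2}+\|Q_k-\tilde Q_k\|_{L^2}\le Ch_k^2,\qquad
  \|\partial_1\tilde Q_k\|_{L^2}+\|Q_k-\Id\|_{L^\infty}\le Ch_k .
 \]
\item The components $(w_k,y_k,Z_k,\beta_k)$ of $v_k$ satisfy
 \begin{gather*}
  w_k\rightharpoonup w,\quad y_k\to y,\quad Z_k\rightharpoonup Z
  \quad\text{in }W^{1,2},\\
  \beta_k\rightharpoonup\beta,\quad
  \partial_j\beta_k\rightharpoonup\partial_j\beta
  \quad\text{in }L^2\quad(j\ge2).
 \end{gather*}
 Moreover, with $A$ formed from $y$ and $Z$ as in~\eqref{eq:decomp},
 \[
  h_k^{-1}(d_{h_k}v_k-\Id)\to A\ \text{ in }L^2,\qquad
  h_k^{-2}\sym(Q_k-\Id)\to\tfrac12A^2\ \text{ uniformly}.
 \]
\end{enumerate}
\end{definition}

\begin{definition}
For $(\xi,w,y,Z,\beta)\in\mathcal G\times\mathcal X$ put
\begin{gather*}
 G=\Big(\dot w\,e_1+\dot A\tbinom{0}{x'}\ \Big|\ \partial_2\beta\ \Big|\cdots
   \Big|\ \partial_n\beta\Big)-\tfrac12A^2,\qquad
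 \T(x)=\T_\sigma(x)-\T_\xi\big(x_1,y(x_1)+x'\big),\\
 \mathcal I^\xi(w,y,Z,\beta)=\fint_\Omega|\sym G-\T|^2\,dx .
\end{gather*}
\end{definition}

\begin{theorem}[Kr\"omer and M\"uller]\label{thm:main}
Let $\M$ and $\tM$ be complete, oriented and of dimension $n\ge2$, and let
$h_k\to0$. Convergence is understood as in Definition~\ref{def:conv}.
\begin{enumerate}[(i)]
\item \emph{Compactness.} If $\tM$ is compact, then every sequence
 $u_k\in W^{1,2}(\Omega_{h_k};\tM)$ with
 $\limsup_kh_k^{-4}E_{h_k}(u_k)<\infty$ has a subsequence which converges to an
 element of $\mathcal G\times\mathcal X$.
\item \emph{Lower bound.} If $u_k\to(\xi,w,y,Z,\beta)$, then
 $\liminf_kh_k^{-4}E_{h_k}(u_k)\ge\mathcal I^\xi(w,y,Z,\beta)$.
\item \emph{Recovery sequence.} Every
 $(\xi,w,y,Z,\beta)\in\mathcal G\times\mathcal X$ is the limit of a sequence
 $u_k$ with $\lim_kh_k^{-4}E_{h_k}(u_k)=\mathcal I^\xi(w,y,Z,\beta)$.
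\end{enumerate}
\end{theorem}

We begin with (ii) and (iii). When dealing with a sequence we write $h$ for
$h_k$, and $A_k,N_k$ for the matrices in~\eqref{eq:N} which belong to $v_k$.
By~\eqref{eq:density}, the energy density of $\tilde v_k$ at $(x_1,hx')$ is
$\dist^2(M_k(x),SO(n))$, where
\[
 M_k=S_{\xi_k}(v_k)\,d_hv_k\,S_\sigma^{-1}(x_1,hx').
\]
Define $Y_k$, $W_k$ and the strain $H_k$ by
\[
 M_k=d_hv_k-h^2Y_k=\Id+hW_k,\qquad (M_k^TM_k)^{1/2}=\Id+h^2H_k .
\]
The polar decomposition shows that
\begin{equation}\label{eq:polar}
 \dist(M_k,SO(n))\ge h^2|H_k|,\qquad\text{with equality where }\det M_k>0 .
\end{equation}

\begin{lemma}\label{lem:strain}
If $u_k\to(\xi,w,y,Z,\beta)$, then $Y_k$ is bounded in $L^\infty$, and
$Y_k\to\T$ and $W_k\to A$ in $L^2(\Omega)$. Moreover,
\begin{equation}\label{eq:strain}
 H_k+\tfrac12h^2H_k^2=\sym(N_k-Y_k)+\tfrac12W_k^TW_k .
\end{equation}
\end{lemma}

\begin{proof}
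By (a), (b) and Lemma~\ref{lem:lift} we have $|d_hv_k|\le C$ and
$|v_k-x_1e_1|\le Ch$. Hence~\eqref{eq:S} gives
\[
 Y_k=d_hv_k\,\T_\sigma(x)-\T_{\xi_k}\big((v_k)_1,v_k'/h\big)\,d_hv_k+O(h)
\]
uniformly, and all factors are bounded. By (d) and~\eqref{eq:decomp},
$d_hv_k\to\Id$ and $v_k'/h\to y+x'$ in $L^2$. Thus $Y_k\to\T$ and
$W_k=h^{-1}(d_hv_k-\Id)-hY_k\to A$ in $L^2$. Since $W_k=A_k+h(N_k-Y_k)$ and
$A_k$ is skew-symmetric, both sides of~\eqref{eq:strain} equal
$(M_k^TM_k-\Id)/(2h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
We may assume that the lower limit is a finite limit. Let $\chi_k$ be the
indicator function of the set of $x\in\Omega$ for which $u_k$ and $\tilde v_k$
agree at $(x_1,hx')$. The differentials of two Sobolev maps agree almost
everywhere on the set where the maps do, so~\eqref{eq:polar} yields
\begin{equation}\label{eq:lower}
 h^{-4}E_h(u_k)\ge(1-Ch^2)\fint_\Omega|\chi_kH_k|^2\,dx .
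\end{equation}
As $|H_k|\le Ch^{-2}$ and $|\{\chi_k=0\}|\le Ch^4$, the sequence $H_k$ is
bounded in $L^2$. In particular $h^2H_k^2\to0$ in $L^1$. By~\eqref{eq:N} and
(d), $N_k\to G+\frac12A^2$ in the sense of distributions. By
Lemma~\ref{lem:strain}, $Y_k\to\T$ and $W_k^TW_k\to A^TA=-A^2$ in $L^1$.
Therefore~\eqref{eq:strain} shows that $H_k\rightharpoonup\sym G-\T$ in $L^2$.
The sequence $\chi_kH_k$ has the same weak limit, because $\chi_k\to1$ in
measure. The claim follows from~\eqref{eq:lower} and the weak lower
semicontinuity of the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Tuples which are smooth up to the boundary are dense in $\mathcal X$. For the
last factor, approximate $\beta$ by smooth maps $\alpha$ and restore the
constraints by subtracting
$\langle\alpha\rangle+\big(0,(n+1)\skw\langle\alpha'\otimes x'\rangle\,x'\big)$.
Choose smooth tuples $(w_k,y_k,Z_k,\beta_k)\to(w,y,Z,\beta)$ in $\mathcal X$.
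By repeating terms we can arrange that their $C^2$ norms are at most
$h_k^{-1/2}$ for large $k$. Let $v_k$ be the map with these components, and put
\[
 \xi_k=\xi,\qquad u_k(x_1,hx')=\tilde v_k(x_1,hx')=\psi_\xi(v_k(x)),\qquad
 Q_k=\tilde Q_k=e^{hA_k}.
\]
Then $A_k\to A$ in $W^{1,2}$, hence uniformly, and by~\eqref{eq:decomp}
and~\eqref{eq:N}
\[
 |v_k-x_1e_1|\le Ch,\qquad |N_k|\le Ch^{-1/2},\qquad
 N_k\to G+\tfrac12A^2\ \text{ in }L^2 .
\]
Together with $Q_k=\Id+hA_k+\frac12h^2A_k^2+O(h^3)$ and
$|\dot Q_k|\le Ch|\dot A_k|$, this gives (a)--(d). So Lemma~\ref{lem:strain}
applies, and now $W_k=A_k+h(N_k-Y_k)\to A$ uniformly. Consequently $\det M_k>0$
for large $k$, $h^2H_k\to0$ uniformly, and the right-hand side
of~\eqref{eq:strain} converges to $\sym G-\T$ strongly in $L^2$. Hence so does
$H_k$, and the equality case of~\eqref{eq:polar} finishes the proof.
\end{proof}

We turn to compactness. The following lemma, proved in Appendix~\ref{app:lip},
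reduces the problem to Lipschitz maps.

\begin{lemma}\label{lem:lip}
Let $\tM$ be compact and $\Lambda>0$. There are $C,h_0>0$ such that, for
$h<h_0$ and every $u\in W^{1,2}(\Omega_h;\tM)$ with $E_h(u)\le\Lambda h^4$,
some map $\tilde v:\Omega_h\to\tM$ satisfies
\[
 \Lip\tilde v\le C,\qquad|\{\tilde v\ne u\}|\le Ch^4|\Omega_h|,\qquad
 E_h(\tilde v)\le Ch^4 .
\]
\end{lemma}

The central step is the next estimate.

\begin{proposition}\label{prop:rigidity}
Let $\tM$ be compact and $\Lambda>0$. There are $C,h_0>0$ such that the
following holds for $h<h_0$. If $u:\Omega_h\to\tM$ satisfies
$\Lip u\le\Lambda$ and $E_h(u)\le\Lambda h^4$, then $u$ has a lift $v$ with
respect to some $\xi\in\mathcal G$, and there is $Q\in W^{1,2}((-L,L);SO(n))$,
such that
\begin{gather*}
 \sup_{\Omega_h}|v-x_1e_1|\le Ch,\qquad \fint_{\Omega_h}(v_1-x_1)\,dx=0,\\
 \|Q-\Id\|_{W^{1,2}}\le Ch,\qquad\fint_{\Omega_h}|Dv-Q(x_1)|^2\,dx\le Ch^4 .
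\end{gather*}
\end{proposition}

\begin{proof}
Put $f=\dist(du,SO(g,\tilde g))$. For $|t|\le L-h$ consider the cell
$K_t=(t-h,t+h)\times B_h$ and let $\eta(t)=(\fint_{K_t}f^2\,dx)^{1/2}$. The
energy bound and Fubini's theorem give
\begin{equation}\label{eq:eta}
 \eta(0)\le Ch^{3/2},\qquad \|\eta\|_{L^2}\le Ch^2 .
\end{equation}
Fix $0\le\varphi\in C_c^\infty((-1,1)\times B_1)$ with integral $1$, and put
$\varphi_t(x)=h^{-n}\varphi((x-te_1)/h)$.

\begin{step}[Estimate on one cell]
Suppose that $u|_{K_t}$ has a lift $v$ with respect to some $\xi\in\mathcal G$.
Define
\[
 m(t)=\int\varphi_t\,(v-x)\,dx,\qquad F(t)=\int\varphi_t\,Dv\,dx .
\]
Since $\partial_t\varphi_t=-\partial_1\varphi_t$ has integral zero,
\begin{equation}\label{eq:derivatives}
 \dot m=(F-\Id)e_1,\qquad
 \dot F(t)=-\int\partial_1\varphi_t\,\big(Dv-F(t)\big)\,dx .
\end{equation}
Because $\Lip v\le2\Lambda$, the set $v(K_t)$ has diameter at most $Ch$, and
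\begin{equation}\label{eq:position}
 |v(x)-x_1e_1|\le|m(t)|+Ch\qquad\text{on }K_t .
\end{equation}
By~\eqref{eq:S} we thus have $|DS_\xi|\le C(|m(t)|+h)$ on the convex hull of
$v(K_t)$. We freeze the target metric by setting $S=S_\xi(v(te_1))$. On $K_t$
we then have $|S_\xi(v)-S|\le Ch(|m(t)|+h)$ and
$|S_\sigma^{-1}-\Id|\le Ch^2$. So~\eqref{eq:density} gives
\[
 \dist(S\,Dv,SO(n))\le f+Ch\big(|m(t)|+h\big)\qquad\text{on }K_t .
\]
Apply Theorem~\ref{thm:FJM} to the map $Sv$. Since $|S^{-1}|\le C$, we obtain
$R\in SO(n)$ with
\[
 \Big(\fint_{K_t}|Dv-S^{-1}R|^2\,dx\Big)^{1/2}
 \le C\big(\eta(t)+h|m(t)|+h^2\big).
\]
Now $|\varphi_t|+h|\partial_1\varphi_t|\le C/|K_t|$, so the definition of $F$
and~\eqref{eq:derivatives} yield
\begin{equation}\label{eq:cell}
 |F(t)-S^{-1}R|+\Big(\fint_{K_t}|Dv-F(t)|^2\,dx\Big)^{1/2}+h|\dot F(t)|
 \le C\big(\eta(t)+h|m(t)|+h^2\big).
\end{equation}
\end{step}

\begin{step}[Choice of the geodesic]
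Take any $\hat\xi\in\mathcal G$ with $\psi_{\hat\xi}(0)=u(0)$. For small $h$
the map $u|_{K_0}$ has a lift $\hat v$ with respect to $\hat\xi$, and
$\hat v(0)=0$, $|\hat v|\le Ch$. Step~1 applies to $\hat v$ with $t=0$ and
$S=\Id$. By~\eqref{eq:cell} and~\eqref{eq:eta} there is $R\in SO(n)$ with
$|\int\varphi_0\,D\hat v\,dx-R|\le Ch$.

Let $\xi=(\tilde\gamma,\underline{\tilde\nu})$ be the framed geodesic with
$\psi_\xi(0)=u(0)$ and $D\psi_\xi(0)=D\psi_{\hat\xi}(0)R$. On a fixed
neighborhood of the origin, the change of coordinates
$\Theta=\psi_\xi^{-1}\circ\psi_{\hat\xi}$ satisfies $|D^2\Theta|\le C$, and
$\Theta(0)=0$, $D\Theta(0)=R^T$. The lift of $u|_{K_0}$ with respect to $\xi$
is $v=\Theta\circ\hat v$, so $Dv=R^TD\hat v+O(h)$. From now on we use $\xi$,
for which we have shown that
\begin{equation}\label{eq:initial}
 |m(0)|+|F(0)-\Id|\le Ch .
\end{equation}
\end{step}

\begin{step}[Propagation along the tube]
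Let $T\le L$ be maximal such that $d(u(x),\tilde\gamma(x_1))<r$ on
$\Omega_h\cap\{|x_1|<T\}$. Then $T\ge2h$ for small $h$, and $u$ has a lift $v$
on this set. By~\eqref{eq:derivatives} and~\eqref{eq:cell},
\begin{equation}\label{eq:ode}
 |\dot m|\le|F-\Id|,\qquad|\dot F|\le C\big(|m|+\eta/h+h\big)
 \qquad\text{for }|t|\le T-h .
\end{equation}
The integral of $\eta/h+h$ is at most $Ch$, by~\eqref{eq:eta}. Gronwall's
lemma, applied in both directions from~\eqref{eq:initial}, gives
\begin{equation}\label{eq:gronwall}
 |m(t)|+|F(t)-\Id|\le Ch\qquad\text{for }|t|\le T-h,
\end{equation}
with $C$ independent of $T$. By~\eqref{eq:position} and Lemma~\ref{lem:lift},
\begin{equation}\label{eq:close}
 d(u(x),\tilde\gamma(x_1))\le2|v(x)-x_1e_1|\le Ch
 \qquad\text{on }\Omega_h\cap\{|x_1|<T\}.
\end{equation}
For small $h$ the right-hand side is less than $r/2$. Since $u$ and
$\tilde\gamma$ are Lipschitz, the maximality of $T$ forces $T=L$.
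\end{step}

\begin{step}[The field of rotations]
Extend $F$ continuously to $[-L,L]$ by constants. From~\eqref{eq:eta},
\eqref{eq:ode} and~\eqref{eq:gronwall} we get $\|F-\Id\|_{W^{1,2}}\le Ch$. On
$K_t$ we have $|F(x_1)-F(t)|^2\le h\int_{t-h}^{t+h}|\dot F|^2$, so
\eqref{eq:cell} and~\eqref{eq:gronwall} imply
\[
 \int_{K_t}|Dv-F(x_1)|^2\,dx
 \le C\int_{K_t}\big(f^2+h^4+h^2|\dot F(x_1)|^2\big)\,dx .
\]
Cover almost all of $\Omega_h$ by cells in such a way that no point lies in
more than two of them. Summation gives $\fint_{\Omega_h}|Dv-F|^2\,dx\le Ch^4$.

Let $Q(t)$ be the rotation nearest to $F(t)$. The projection onto $SO(n)$ is
smooth near $\Id$, hence $\|Q-\Id\|_{W^{1,2}}\le Ch$. By~\eqref{eq:close} and
\eqref{eq:S} we have $S_\xi(v)=\Id+O(h^2)$, and therefore
\[
 |F-Q|\le|F-Dv|+\dist(Dv,SO(n))\le|F-Dv|+f+Ch^2 .
\]
This proves the bound for $Dv-Q$. Finally let
$\tau=\fint_{\Omega_h}(v_1-x_1)\,dx$, so that $|\tau|\le Ch$. Replacing $\xi$
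by $\xi(\cdot+\tau)$ changes the lift to $v-\tau e_1$. This achieves the
normalization and preserves the three estimates.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Apply Lemma~\ref{lem:lip} to $u_k$, and Proposition~\ref{prop:rigidity} to the
resulting maps $\tilde v_k$. This gives $\xi_k$ and $Q_k$. Since $\mathcal G$
is compact, (a), (b) and (c) hold along a subsequence, with $\tilde Q_k=Q_k$.
To obtain (d), write
\begin{equation}\label{eq:P}
 Q_k=\Id+h\hat A_k,\qquad d_hv_k=\Id+h\hat A_k+h^2P_k .
\end{equation}
Then $\hat A_k$ is bounded in $W^{1,2}(-L,L)$ and $P_k$ is bounded in
$L^2(\Omega)$. Along a subsequence $\hat A_k$ converges uniformly to some
$\hat A\in W^{1,2}$. The relation $Q_k^TQ_k=\Id$ reads
\begin{equation}\label{eq:skew}
 \sym\hat A_k=-\tfrac12h\,\hat A_k^T\hat A_k=O(h).
\end{equation}
Thus $\hat A$ is skew-symmetric, and the last two limits in (d) hold with
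$\hat A$ in place of $A$.

Differentiating~\eqref{eq:moments} and using $\langle x'\rangle=0$, we find
\begin{equation}\label{eq:dots}
\begin{gathered}
 \dot w_k=h^{-1}(\hat A_k)_{11}+\langle(P_k)_{11}\rangle,\qquad
 \dot y_k=(\hat A_ke_1)'+h\langle(P_ke_1)'\rangle,\\
 \dot Z_k=(n+1)\skw\langle(P_ke_1)'\otimes x'\rangle .
\end{gathered}
\end{equation}
All three are bounded in $L^2$, the first by~\eqref{eq:skew}. The Poincar\'e
inequality on $B_1$ gives
\[
 \big\|v_k-\langle v_k\rangle-hQ_k\tbinom{0}{x'}\big\|_{L^2(\Omega)}\le Ch^3 .
\]
Inserting this in~\eqref{eq:moments}, we see that $Z_k$ differs by $O(h)$ in
$L^2$ from the skew-symmetric part of the block
$((\hat A_k)_{ij})_{i,j\ge2}$. Together with~\eqref{eq:skew} and the formula
for $\dot y_k$, this shows that
\begin{equation}\label{eq:AA}
 \|A_k-\hat A_k\|_{L^2}\le Ch .
\end{equation}
By Proposition~\ref{prop:rigidity}, $w_k$ has mean zero and $|y_k|\le C$. So
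$w_k,y_k,Z_k$ are bounded in $W^{1,2}$, by~\eqref{eq:dots} and~\eqref{eq:AA},
and a subsequence converges weakly to some $w,y,Z$. By~\eqref{eq:AA},
$A_k\to\hat A$ in $L^2$. Hence $A=\hat A$, the convergence $y_k\to y$ is strong
in $W^{1,2}$, and $y\in W^{2,2}$.

Finally, comparing~\eqref{eq:N} with~\eqref{eq:P} shows that
$N_k=P_k+(\hat A_k-A_k)/h$ is bounded in $L^2$. Its last $n-1$ columns are the
$\partial_j\beta_k$, and $\langle\beta_k\rangle=0$. By the Poincar\'e
inequality $\beta_k$ is bounded in the Hilbert space $\mathcal B$, so a
subsequence converges weakly there. This proves (d).
\end{proof}

\section{Convergence of the minimal energy}

As in~\cite[Section~4]{KM}, the theorem determines the least energy of the tube
to leading order.

\begin{corollary}
If $\tM$ is compact, then $\mathcal I$ attains its minimum on
$\mathcal G\times\mathcal X$, and $h^{-4}\inf E_h$ tends to this minimum as
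$h\to0$.
\end{corollary}

\begin{proof}
By (iii), $\limsup_{h\to0}h^{-4}\inf E_h\le\inf\mathcal I<\infty$. Choose
$h_k\to0$ and $u_k$ such that $h_k^{-4}E_{h_k}(u_k)$ tends to
$\liminf_{h\to0}h^{-4}\inf E_h$. By (i) and (ii), this number is at least the
value of $\mathcal I$ at some point of $\mathcal G\times\mathcal X$.
\end{proof}

\appendix

\section{Lipschitz truncation on thin cylinders}\label{app:lip}

We use the maximal function argument of~\cite{Liu,AF}. As in analysis on metric
spaces~\cite{HK}, it needs only a doubling property and a Poincar\'e
inequality. On a convex set both hold with constants depending only on $n$.

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Regard $\tM$ as a submanifold of a Euclidean space. With
$f=\dist(du,SO(g,\tilde g))$ we have $|Du|\le C(1+f)$. For $x\in\Omega_h$ the
sets $U(x,\rho)=\Omega_h\cap B^n_\rho(x)$ are convex, and a homothety with
center $x$ shows that
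\begin{equation}\label{eq:doubling}
 |U(x,\lambda\rho)|\le\lambda^n|U(x,\rho)|\qquad\text{for }\lambda\ge1 .
\end{equation}
Let $\Sigma$ be the set of Lebesgue points $x$ of $u$ such that
$\fint_{U(x,\rho)}f^2\le1$ for all $\rho>0$. Vitali's covering lemma
and~\eqref{eq:doubling} give
\[
 |\Omega_h\setminus\Sigma|\le5^n\int_{\Omega_h}f^2\,dx\le Ch^4|\Omega_h| .
\]
For every open convex $U\subset\Omega_h$,
\[
 \fint_U\fint_U|u(x)-u(z)|\,dx\,dz\le2^n\diam U\fint_U|Du|\,dx .
\]
To see this, integrate $Du$ along the segment $(1-s)x+sz$, and change variables
in $x$ if $s\le\frac12$ and in $z$ otherwise. Consequently, if $x\in\Sigma$ and
$V\subset U(x,\rho)$ has measure at least $3^{-n}|U(x,\rho)|$, then the means
of $u$ over $V$ and over $U(x,\rho)$ differ by at most $C\rho$. Summing over
dyadic radii, we get $|u(x)-\fint_{U(x,\rho)}u|\le C\rho$. For $x,z\in\Sigma$
and $\rho=|x-z|$ we have $U(z,\rho)\subset U(x,2\rho)\subset U(z,3\rho)$, so
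one more comparison of means gives $|u(x)-u(z)|\le C|x-z|$.

Extend $u|_\Sigma$ componentwise to a $C$-Lipschitz map on $\Omega_h$. For
small $h$ we have $|U(x,3h)|\ge h|B_h|>|\Omega_h\setminus\Sigma|$, so every
point of $\Omega_h$ is within $3h$ of $\Sigma$. The extension therefore takes
values within $Ch$ of $\tM$. Let $\tilde v$ be its composition with the nearest
point projection onto $\tM$. The first two assertions follow. So does the
third, because $d\tilde v$ is bounded and equals $du$ almost everywhere on
$\Sigma$.
\end{proof}

\section{The metric in Fermi coordinates}\label{app:fermi}

\begin{proof}[Proof of Lemma~\ref{lem:fermi}]
Fix $x$ and a unit vector $a=a_1e_1+a^\perp$, where $a^\perp=(0,a')$. The field
$J(s)=D\psi_\xi(x_1,sx')(a_1e_1+sa^\perp)$ comes from a variation through
geodesics, so it is a Jacobi field along $s\mapsto\psi_\xi(x_1,sx')$,
$0\le s\le1$. Express it in the frame obtained by parallel transport of
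$(\nu_i(x_1))_{i=1}^n$. Since the $\nu_i$ are parallel along $\gamma$, we have
$J(0)=a_1e_1$ and $\dot J(0)=a^\perp$. The curvature tensor and its covariant
derivative are bounded on compact sets, so the Jacobi equation reads
$\ddot J=-(\kappa(x)+O(|x'|^3))J$, with $\kappa(x)=O(|x'|^2)$. Hence
$J(s)=a_1e_1+sa^\perp+O(|x'|^2)$, and
\[
 J(1)=a+\int_0^1(1-s)\ddot J(s)\,ds
     =a-\kappa(x)\big(\tfrac12a_1e_1+\tfrac16a^\perp\big)+O(|x'|^3).
\]
It follows that
\[
 a\cdot g_\xi(x)a=|J(1)|^2
 =1-a\cdot\kappa(x)\big(a_1e_1+\tfrac13a^\perp\big)+O(|x'|^3).
\]
By~\eqref{eq:T}, the right-hand side is $a\cdot(\Id+2\T_\xi(x))a+O(|x'|^3)$.
\end{proof}

\end{document}
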